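\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\FPdim}{FPdim}

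\title{\bf Cardy algebras without semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cC$ be a modular tensor category, not necessarily semisimple. We
express the Cardy condition and the modular invariance condition over $\cC$
in terms of modified traces. We show that a symmetric Frobenius algebra
satisfies the Cardy condition with its full centre if and only if it is
exact, and that a simple commutative symmetric Frobenius algebra is modular
invariant if and only if it is Lagrangian. No separability or dimension
hypothesis is needed. This classifies the Cardy algebras whose closed
sector is a product of simple algebras. It also shows that the Cardy
condition implies modular invariance when the bulk-boundary map is
injective, and it gives bulk correlators in all genera for every pivotal
module category. Finally, we construct a Cardy algebra with a unique closed
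vacuum for which the reconstruction of the closed sector from the open one
fails. This cannot happen in the semisimple case.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper belongs to the algebraic study of open-closed conformal field
theory developed by Huang and Kong. We start from the following theorem,
which turns the genus-one sewing constraints of a rational theory into
equations in a tensor category.

\begin{thm}[\cite{Ko}]\label{kong}
Let $V$ be a simple, self-dual, $C_2$-cofinite vertex operator algebra of
CFT type whose $\mathbb{N}$-gradable weak modules are completely reducible.
Open-closed field algebras over $V$ with nondegenerate invariant bilinear
forms, subject to the modular invariance condition and the Cardy condition,
are equivalent to Cardy algebras over the category $\cC_V$ of $V$-modules.
\end{thm}

A Cardy algebra $(A|B,\iota)$ over a modular category $\cC$ has three
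ingredients. The open sector $A$ is a symmetric Frobenius algebra in $\cC$.
The closed sector $B$ is a commutative symmetric Frobenius algebra in the
centre $\cZ(\cC)\simeq\cC^{\rev}\boxtimes\cC$. The bulk-boundary map
$\iota:B\to A$ is a central algebra morphism. These data obey one equation
coming from the torus and one coming from the annulus. The solutions with
$A=X\ot X^*$ were constructed in \cite{Ko}.

For semisimple $\cC$, Kong and Runkel \cite{KR} proved that every special
symmetric Frobenius algebra $A$ forms a Cardy algebra with its full centre
$Z(A)$. They showed that a Cardy algebra with $B$ simple and $\dim A\neq0$
is of this kind, and they characterized modular invariance of a simple $B$
by its dimension. See \cite{FFRS}\cite{KLR} for the relation with sewing
constraints. The arguments rest on an idempotent with image $Z(A)$, and on
division by quantum dimensions.

Logarithmic theories lead to modular categories that are not semisimple.
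Fuchs and Schweigert \cite{FS1} proved in this setting that consistent bulk
correlators in all genera amount to a modular invariant commutative
symmetric Frobenius algebra. In \cite{FS2} they proposed that every
indecomposable pivotal module category defines a full theory, and they
verified the constraints of genus zero. Examples from Hopf algebras are
given in \cite{FSS}. The strongest earlier result that we know is due to
Woike \cite{W}. He constructs open-closed correlators from any
\emph{special} symmetric Frobenius algebra, and classifies them under a
bulk-boundary assumption that forces the open sector to be special. On the
algebraic side, Shimizu and Yadav \cite{SY} have classified the Lagrangian
algebras in $\cZ(\cC)$ by module categories.

Without semisimplicity, specialness is a real restriction: some simple
closed sectors admit no special boundary algebra at all
(Proposition \ref{notspecial}). We remove it. Call $(A|B,\iota)$
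\emph{faithful} if $\iota$ annihilates no nonzero subobject of $B$ in
$\cZ(\cC)$. This is automatic if $B$ is simple and $A\neq0$.

\begin{thm}\label{main}
Let $\cC$ be a modular category, or more generally a spherical finite
tensor category, over $\C$.
\begin{enumerate}
\item Let $A$ be a symmetric Frobenius algebra in $\cC$. There is a
Frobenius form on $Z(A)$ satisfying the Cardy condition if and only if $A$
is a product of simple algebras. This form is unique, and $Z(A)$ is then
modular invariant.
\item Suppose that $(A|B,\iota)$ satisfies the Cardy condition. Suppose also
that it is faithful, or that $A$ or $B$ is a product of simple algebras.
Then $A$ is a product of simple algebras, $B\cong Z(A)\times K$, and $\iota$
is the canonical map on $Z(A)$ and zero on $K$. The algebra $B$ is modular
invariant if and only if $K$ is. In the faithful case $K=0$.
\item A simple commutative symmetric Frobenius algebra in a modular category
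is modular invariant if and only if it is Lagrangian. In $\cZ(\cC)$ these
algebras correspond to the indecomposable exact $\cC$-module categories
$\cM$ that admit a pivotal structure. Their nonzero open sectors are the
internal endomorphism algebras of the nonzero objects of $\cM$.
\item Simplicity cannot be weakened to $\dim\Hom(\one,B)=1$ in {\rm 2} or
{\rm 3}. Over a suitable modular category there is a Cardy algebra with
$A\neq0$ and $\dim\Hom(\one,B)=1$ that is not faithful, and in which neither
sector is a product of simple algebras.
\end{enumerate}
\end{thm}

Combined with \cite{FS1}, this confirms the proposal of \cite{FS2} for bulk
correlators in all genera. For rational $V$ it sharpens Theorem \ref{kong}:
in a faithful theory the modular invariance condition can be omitted, and
the open sector determines everything.

The proof replaces the idempotent of \cite{KR}\cite{W} by an operator $\pi$
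that need not be idempotent. It is an analogue of Higman's trace map
\cite{Hi}, and his lifting argument shows that its image is $Z(A)$ precisely
when $A$ is exact. Modular invariance is then reduced to the Cardy condition
by the familiar device of folding a torus into an annulus. We rely on the
description of exact algebras by Coulembier, Stroi\'nski and Zorman
\cite{CSZ}, and on \cite{SY}.

Two things are not proved here. For logarithmic vertex operator algebras we
do not identify our two conditions with identities between $q$-traces, as
Theorem \ref{kong} does in the rational case. Also, beyond the constraints
of genus at most one, we obtain only the correlators of the closed sector.
For special algebras, \cite{W} treats open sewing in all genera as well.

The paper is arranged as follows. Section 2 recalls modified traces and full
centres. Section 3 states and solves the Cardy condition. Section 4 treats
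modular invariance. Section 5 contains the classification and two
constructions. The comparison with Lyubashenko's $S$-transformation is
carried out in the appendix.

Conventions: the ground field is $\C$. Tensor and pivotal structures are
taken to be strict, and composition is written by juxtaposition. Products of
algebras are finite and may be empty. For finite tensor categories we refer
to \cite{EGNO}.

\section{Spherical finite tensor categories}

Section 2.1 fixes the categorical setting. Section 2.2 collects what we
need about algebras and their full centres.

\subsection{Modified traces}

In a pivotal finite tensor category we write
\[
\ev_X:X^*\ot X\to\one,\quad \coev_X:\one\to X\ot X^*,
\]
\[
\ev'_X:X\ot X^*\to\one,\quad \coev'_X:\one\to X^*\ot X
\]
for the duality morphisms. The partial traces over a leftmost or rightmost
factor $X$ are denoted by $\tr_l^X$ and $\tr_r^X$.

\begin{defn}
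A \emph{modified trace} is a family of linear maps $t_P:\End(P)\to\C$, for
$P$ projective, such that $t(fg)=t(gf)$,
\[
t_{X\ot P}(f)=t_P(\tr_l^Xf),\qquad t_{P\ot X}(f)=t_P(\tr_r^Xf),
\]
and $(b,a)\mapsto t_P(ba)$ is a perfect pairing of $\Hom(X,P)$ with
$\Hom(P,X)$ for every object $X$. The category is \emph{spherical} if it has
a modified trace.
\end{defn}

This agrees with the usual notion of sphericality for finite tensor
categories, and $t$ is unique up to a scalar \cite{SS}. By \emph{dual bases}
we mean bases $a_\alpha:P\to X$ and $b_\alpha:X\to P$ with
$t_P(b_\alpha a_\beta)=\delta_{\alpha\beta}$. Taking the two partial traces
of $\coev_P\,\ev'_P(f\ot\id)$ gives
\begin{equation}\label{tdual}
t_{P^*}(f^*)=t_P(f).
\end{equation}

A \emph{modular category} is a ribbon finite tensor category $\cD$ with
nondegenerate braiding $c$. It is spherical \cite{GR}, and
$\cZ(\cD)\simeq\cD^{\rev}\boxtimes\cD$, where $\cD^{\rev}$ has the inverse
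braiding \cite{Sh1}. The centre of a spherical category, with the induced
pivotal structure, is modular \cite{Sh2}.

\begin{ass}
From now on $\cC$ is a spherical finite tensor category with modified trace
$t$. We write $\cZ=\cZ(\cC)$ and fix a modified trace $\tau$ on $\cZ$.
\end{ass}

An object $W\in\cZ$ has a half-braiding
$\sigma_X=\sigma^W_X:W\ot X\to X\ot W$ and twist
$\theta_W=\tr_r^W(\sigma_W)$. The forgetful functor $\cZ\to\cC$, which we
omit from the notation, preserves projective objects
\cite[6.1.16, 7.13.11]{EGNO}. Let $R$ be its right adjoint. A morphism
$f:W\to X$ in $\cC$ corresponds to $\hat f:W\to R(X)$ in $\cZ$. If $A$ is an
algebra with product $m$, then $R(A)$ is an algebra whose product
corresponds to $f\cdot g=m(f\ot g)$. We shall use the Yoneda lemma in the
following form: a map $\Hom(W,Y)\to\Hom(W,Y')$ that is natural in projective
$W$ comes from a unique morphism $Y\to Y'$.

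\subsection{Algebras and full centres}

A Frobenius algebra $(A,m,\eta,\eps)$ has the nondegenerate pairing
$\kappa=\eps m$, with copairing $\gamma:\one\to A\ot A$. Its coproduct
satisfies
\begin{equation}\label{frob}
\begin{aligned}
\Delta&=(m\ot\id)(\id\ot\gamma)=(\id\ot m)(\gamma\ot\id),\\
m&=(\kappa\ot\id)(\id\ot\Delta)=(\id\ot\kappa)(\Delta\ot\id).
\end{aligned}
\end{equation}
We write $m^{(3)}=m(m\ot\id)$. The algebra is \emph{symmetric} if the two
isomorphisms $A\to A^*$ induced by $\kappa$ agree. Both partial traces over
$A$ can then be formed with $\kappa$ and $\gamma$. In a ribbon category, a
commutative Frobenius algebra is symmetric if and only if its twist is
trivial. A special Frobenius algebra is one for which $m\Delta$ and
$\eps\eta$ are nonzero multiples of the identity.

An algebra is \emph{simple} if it is nonzero and has no proper nonzero
two-sided ideal. It is \emph{exact} if $P\ot N$ is a projective module for
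all projective $P\in\cC$ and all right modules $N$. A simple commutative
algebra $B$ is a simple module over itself, so $\dim\Hom(\one,B)=1$. Such an
algebra in a modular category $\cD$ is \emph{Lagrangian} if
$\FPdim(B)^2=\FPdim(\cD)$. For $\cD=\cZ$ this means $\FPdim(B)=\FPdim(\cC)$.

Let $M$ be an $A$-bimodule with actions $\rho_l,\rho_r$, and let $W\in\cZ$.
A morphism $f:W\to M$ in $\cC$ is \emph{central} if
\[
\rho_r(f\ot\id_A)=\rho_l(\id_A\ot f)\sigma_A .
\]
Central morphisms are the same as bimodule morphisms $W\ot A\to M$, where
$A$ acts on $W\ot A$ from the left through $\sigma_A^{-1}$. The central
morphisms into $A$ are represented by a commutative subalgebra
$e:Z(A)\hookrightarrow R(A)$, the \emph{full centre} \cite{FFRS}\cite{D}. It
takes products of algebras to products. We need four known results.

\begin{thm}\label{known}
\begin{enumerate}
\item {\rm\cite[Thm.\ 7.1]{CSZ}} An algebra is exact if and only if it is a
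product of simple algebras.
\item {\rm\cite{Sch}\cite[\S7.16]{EGNO}} For simple $A$, the $A$-bimodules
form a finite tensor category, and $W\mapsto W\ot A$ identifies $\cZ$ with
its centre. In particular, $W\ot A$ is a projective bimodule if $W$ is
projective in $\cZ$.
\item {\rm\cite[Thm.\ A]{SY}} For simple $A$, the assignment
$\cC_A\mapsto Z(A)$ is a bijection from equivalence classes of
indecomposable exact module categories to isomorphism classes of Lagrangian
algebras in $\cZ$. The algebra $Z(A)$ is symmetric Frobenius if and only if
$\cC_A$ is pivotal and unimodular.
\item {\rm\cite{Sh3}} In a pivotal exact module category, the internal
endomorphism algebra of every nonzero object is symmetric Frobenius.
\end{enumerate}
\end{thm}

\begin{lemma}\label{twist}
If $A$ is symmetric Frobenius, then $Z(A)$ has trivial twist.
\end{lemma}
\begin{proof}
Let $f:W\to A$ be central. Naturality of $\sigma$ and cyclicity of the
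partial trace give
\[
f\theta_W=\tr_r^A\big((\id\ot f)\sigma_A\big)
=(\id\ot\kappa)(\id\ot f\ot\id)(\sigma_A\ot\id)(\id_W\ot\gamma).
\]
By centrality this equals
$(\id\ot\kappa)(\id\ot\id\ot f)\sigma_{A\ot A}(\id_W\ot\gamma)
=(\id\ot\kappa)(\gamma\ot f)=f$.
\end{proof}

\section{Cardy condition}

Throughout this section $A$ is a symmetric Frobenius algebra in $\cC$. In
Section 3.1 we study the operator given by the annulus in the open channel.
In Section 3.2 we state the Cardy condition in two versions, and in
Section 3.3 we solve it.

\subsection{The open channel}

Let $W\in\cZ$ be projective. For $h:W\to\one$ in $\cC$ there is a unique
$h':W\to\one$ in $\cZ$ with $\tau_W(bh')=t_W(bh)$ for all $b:\one\to W$ in
$\cZ$. The map $h\mapsto h'$ is natural in $W$, so it defines a morphism
$\lambda:R(\one)\to\one$. Put $\eps_R=\lambda R(\eps)$ and
$\kappa_R=\eps_R\,m_{R(A)}$. Then
\begin{equation}\label{kR}
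\tau\big(b\,\kappa_R(\hat f\ot\hat g)\big)=t\big(b\,\kappa(f\ot g)\big)
\end{equation}
for $f:W\to A$, $g:W'\to A$ and all $b:\one\to W\ot W'$ in $\cZ$.

For $g:W^*\to A$ put $g^\flat=(\kappa\ot\id)(\id\ot g\ot\id)(\id\ot\coev'_W)$.
The map $g\mapsto g^\flat$ is a bijection onto $\Hom_\cC(A,W)$. Taking the
right partial trace gives
\begin{equation}\label{flat}
t_{W\ot W^*}\big(\coev_W\,\kappa(f\ot g)\big)=t_W(g^\flat f).
\end{equation}

The next lemma is the form in which we use the known fact that $R$ preserves
Frobenius algebras \cite{KR}\cite{Y}.

\begin{lemma}\label{nondeg}
The pairing $\kappa_R$ is nondegenerate.
\end{lemma}
\begin{proof}
Suppose that $W$ is projective and that $\hat f$ lands in the left kernel of
$\kappa_R$. By (\ref{kR}) and (\ref{flat}), $t_W(g^\flat f)=0$ for all $g$.
Hence $f=0$. So $R(A)\to R(A)^*$ is a monomorphism between objects of equal
length.
\end{proof}

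For $W\in\cZ$ and $f:W\to A$ define
\begin{equation}\label{pi}
\pi(f)=m^{(3)}(\id\ot f\ot\id)(\sigma_A\ot\id)(\id_W\ot\gamma):W\to A .
\end{equation}
In pictures, an $A$-loop runs around $f$ and crosses the line $W$ once. This
is the annulus obtained by closing up an open string. Formula (\ref{pi}) is
natural in $W$, so it defines an endomorphism $\pi$ of $R(A)$. For special
$A$ it is, after normalization, the idempotent whose image is the closed
sector in \cite{KR}\cite{W}.

\begin{lemma}\label{piprop}
\begin{enumerate}
\item The morphisms $\pi(f)$ are exactly the composites $m\varphi$ with
$\varphi:W\to A\ot A$ central. In particular $\im\pi\subset Z(A)$.
\item $\pi(f\cdot g)=\pi(f)\cdot g$ if $g:W'\to A$ is central.
\item $\kappa_R(\pi\ot\id)=\kappa_R(\id\ot\pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Put
$\varphi_f=(m\ot\id)(\id\ot f\ot\id)(\sigma_A\ot\id)(\id_W\ot\gamma)$, so
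that $\pi(f)=m\varphi_f$. The equality of the two expressions for $\Delta$
in (\ref{frob}) shows that $\varphi_f$ is central. Conversely, let $\varphi$
be central. Write $\varphi=(\id\ot\kappa\ot\id)(\varphi\ot\gamma)$. Here the
first leg of $\gamma$ acts on $\varphi$ from the right. Moving this action
to the left by centrality gives $\varphi=\varphi_f$ with
$f=(\id\ot\eps)\varphi$.

2. In $\pi(f\cdot g)$, move $g$ past the second leg of $\gamma$ by
centrality. The line $W'$ then crosses both legs of $\gamma$, and these
crossings disappear by naturality of $\sigma^{W'}$.

3. Let $W,W'$ be projective, let $f:W\to A$ and $g:W'\to A$, and put
$T=W\ot W'$. Consider
\[
h=m^{(3)}(f\ot\id\ot g)\big((\sigma^W_A)^{-1}\ot\id_{W'}\big):A\ot T\to A .
\]
We have $(\id\ot(\sigma_A^W)^{-1})(\gamma\ot\id_W)=(\sigma^W_A\ot\id)(\id_W\ot\gamma)$
and $h\sigma^T_A=m^{(3)}(f\ot\id\ot g)(\id_W\ot\sigma^{W'}_A)$. Therefore
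\[
\tr_l^A(h)=\kappa(\pi(f)\ot g),\qquad
\tr_r^A(h\sigma_A^T)=\kappa(f\ot\pi(g)).
\]
A morphism $b:\one\to T$ in $\cZ$ satisfies $\sigma_A^T(b\ot\id)=\id\ot b$.
It follows that
\[
t_T\big(b\tr_r^A(h\sigma^T_A)\big)=t_{T\ot A}\big((b\ot\id)h\sigma^T_A\big)
=t_{A\ot T}\big((\id\ot b)h\big)=t_T\big(b\tr_l^Ah\big).
\]
Now apply (\ref{kR}).
\end{proof}

\subsection{Two versions of the condition}

\begin{defn}
An \emph{open-closed algebra} $(A|B,\iota)$ over $\cC$ consists of a
symmetric Frobenius algebra $A$ in $\cC$, a commutative symmetric Frobenius
algebra $B$ in $\cZ$, and a central algebra morphism $\iota:B\to A$. It is
\emph{faithful} if $\hat\iota:B\to R(A)$ is a monomorphism. Define
$\iota^*:R(A)\to B$ by
\[
\kappa_B(\iota^*\ot\id_B)=\kappa_R(\id\ot\hat\iota).
\]
The \emph{Cardy condition} is the equation
\begin{equation}\label{cardy}
\hat\iota\,\iota^*=\pi .
\end{equation}
\end{defn}

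The left side is the annulus in the closed channel. For computations we need
a second version. Let $\iota^\dagger:A\to B$ be the morphism in $\cC$ defined
by $\kappa_B(\iota^\dagger\ot\id)=\kappa_A(\id\ot\iota)$.

\begin{prop}\label{second}
The Cardy condition holds if and only if
\begin{equation}\label{cardy2}
\pi(f)=\sum_\alpha t_W(b_\alpha\iota^\dagger f)\;\iota a_\alpha
\end{equation}
for all projective $W\in\cZ$ and all $f:W\to A$. Here $a_\alpha:W\to B$ and
$b_\alpha:B\to W$ are dual bases in $\cZ$ with respect to $\tau$.
\end{prop}
\begin{proof}
Let $g:W^*\to B$ be a morphism in $\cZ$, and form $g^\flat:B\to W$ using
$\kappa_B$. Apply (\ref{flat}) in $\cZ$, then (\ref{kR}), then (\ref{flat})
in $\cC$. This gives
\[
\tau_W(g^\flat\iota^*\hat f)
=t\big(\coev_W\,\kappa_A(f\ot\iota g)\big)=t_W(g^\flat\iota^\dagger f).
\]
Hence $\iota^*\hat f=\sum_\alpha t_W(b_\alpha\iota^\dagger f)a_\alpha$.
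\end{proof}

\begin{rema}\label{sscompare}
Rescaling $t$ or $\tau$ has the same effect on (\ref{cardy2}) as rescaling
$\eps_B$. Suppose that $\cC$ is semisimple and modular. Take the ordinary
traces and a simple object $W=X\boxtimes Y$, and regard $f$ as a morphism
$Y\to X^*\ot A$. The left side of (\ref{cardy2}) becomes the $A$-loop around
the line $X$. The right side becomes the sum, over the simple summands of
$B$ with factor $X$, of the composites of $\iota^\dagger$ and $\iota$,
divided by $\dim X$. This is the Cardy condition of \cite{Ko}\cite{KR}, up
to the normalization of $\eps_B$.
\end{rema}

\subsection{Solutions}

\begin{prop}\label{higman}
The following are equivalent:
\begin{enumerate}
\item $A$ is exact;
\item $\im\pi=Z(A)$;
\item the unit of $R(A)$ factors through $\im\pi$.
\end{enumerate}
\end{prop}
\begin{proof}
$1\Rightarrow2$. Let $W$ be projective and let $f:W\to A$ be central. Write
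$A$ as a product of simple algebras $A_i$. By Theorem \ref{known}, the
bimodule $W\ot A=\bigoplus_iW\ot A_i$ is projective. So the bimodule
morphism $W\ot A\to A$ given by $f$ lifts along the epimorphism
$m:A\ot A\to A$. By Lemma \ref{piprop}(1), $\hat f$ lands in $\im\pi$.

$2\Rightarrow3$ is clear.

$3\Rightarrow1$. Choose an epimorphism $u:W\to\one$ in $\cZ$ with $W$
projective. By Lemma \ref{piprop}(1), $\eta u=m\varphi$ for some central
$\varphi:W\to A\ot A$. Let $(N,\rho)$ be a right $A$-module. Centrality of
$\varphi$ shows that
\[
\psi=(\rho\ot\id)(\id_N\ot\varphi)\sigma_N:W\ot N\to N\ot A
\]
is a morphism of right modules, and $\rho\psi=u\ot\id_N$. Let $P\in\cC$ be
projective. Then $\id_P\ot u$ splits, so the module morphism
$\id_P\ot u\ot\id_N$ splits as well. It factors through $P\ot N\ot A$, which
is a projective module. Hence $P\ot N$ is projective.
\end{proof}

\begin{thm}\label{exist}
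If $A$ is exact, there is exactly one Frobenius form $\eps_Z$ on $Z(A)$ for
which the canonical map to $A$ satisfies the Cardy condition. It is
symmetric. Replacing $\eps_A$ by $s\eps_A$ replaces $\eps_Z$ by $s^2\eps_Z$.
\end{thm}
\begin{proof}
By Proposition \ref{higman}, $\pi=ep$ with an epimorphism $p:R(A)\to Z(A)$.
By Lemma \ref{piprop}(3), $\ker\pi$ is orthogonal to $\im\pi$, which
contains the unit. So $\eps_R$ vanishes on $\ker p$, and we may define
$\eps_Z$ by $\eps_Zp=\eps_R$. Lemma \ref{piprop}(2) gives
\[
\kappa_Z(p\ot\id)=\eps_Z\,p\,m(\id\ot e)=\kappa_R(\id\ot e).
\]
The last pairing has zero right kernel by Lemma \ref{nondeg}. Thus
$\kappa_Z$ is nondegenerate, and it is symmetric by Lemma \ref{twist}. The
same equation says that $e^*=p$, which is the Cardy condition.

For any form satisfying the Cardy condition we have $e^*=p$, since $e$ is a
monomorphism. Inserting the unit in the definition of $e^*$ then gives
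$\eps_Zp=\eps_R$. This proves uniqueness. Finally, the rescaling multiplies
$\eps_R$ by $s$ and $p$ by $s^{-1}$.
\end{proof}

From now on $Z(A)$ carries this form whenever $A$ is exact.

\begin{thm}\label{unique}
Let $(A|B,\iota)$ satisfy the Cardy condition, and put $K=\ker\hat\iota$.
Then $A$ is exact if and only if the ideal $K$ is a direct factor of $B$. In
that case $B\cong Z(A)\times K$ as Frobenius algebras, and $\hat\iota$ is
the projection onto $Z(A)$.
\end{thm}
\begin{proof}
By Lemma \ref{nondeg}, the image of $\iota^*$ is the orthogonal complement
$K^\perp$ of $K$. This is an ideal, and the lengths of $K$ and $K^\perp$ add
up to that of $B$. The Cardy condition gives $\im\pi=\hat\iota(K^\perp)$.

If $B=K\times B_1$, then $K^\perp=B_1$. So $\im\pi=\im\hat\iota$ contains
the unit, and $A$ is exact by Proposition \ref{higman}.

If $A$ is exact, then
$\im\hat\iota\subset Z(A)=\im\pi=\hat\iota(K^\perp)$. Hence $B=K+K^\perp$,
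and the sum is direct by comparison of lengths. Thus $B=K^\perp\times K$,
and $\hat\iota$ maps $K^\perp$ isomorphically onto $Z(A)$. The Cardy
condition holds for $(A|K^\perp,\iota)$, so this isomorphism preserves the
forms by Theorem \ref{exist}.
\end{proof}

\section{Modular invariance}

In this section $\cD$ is a modular category with modified trace $t$, and $B$
is a commutative symmetric Frobenius algebra in $\cD$. Section 4.1 states
the condition. Section 4.2 shows that it is a special case of the Cardy
condition, and solves it for simple $B$.

\subsection{The condition}

For projective $X\in\cD$, choose dual bases $a_\alpha:X\to B$ and
$b_\alpha:B\to X$. Define two morphisms $X\ot B\to X$ by
\begin{equation}\label{OG}
O_X=\tr_r^B\big(c_{B,X}c_{X,B}(\id_X\ot m)\big),\qquad
G_X=\sum_\alpha b_\alpha\,m(a_\alpha\ot\id_B).
\end{equation}

\begin{defn}\label{midef}
$B$ is \emph{modular invariant} if there is $\zeta\in\C^\times$ such that
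$O_X=\zeta G_X$ for all projective $X$.
\end{defn}

The condition does not involve the Frobenius form. It is the equation of
\cite{Ko}\cite{KR}, with projective objects in place of simple ones, except
that we have left the constant free. The following proposition shows that
this makes no difference.

Let $\LL=\int^YY^*\ot Y$, with structure morphisms $i_Y$. Let $S_0$ and $T$
be Lyubashenko's automorphisms of $\LL$, with $S_0$ normalized by
$(S_0T)^3=S_0^2$. For the product of a modular category with its reverse,
this is the usual normalization in which the two anomalies cancel. The
one-point function of $B$ on the torus is
\[
v_B=i_{B^*}(m\ot\id)(\id_B\ot\coev_B):B\to\LL .
\]

\begin{prop}\label{Sprop}
$B$ is modular invariant if and only if $S_0v_B=v_B$. If $B\neq0$, the
constant $\zeta$ depends only on $\cD$ and $t$.
\end{prop}

The proof is in the appendix. Both morphisms in (\ref{OG}) split over a
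product of algebras. It follows that a product is modular invariant if and
only if each of its factors is.

\subsection{Folding}

We identify $\cD^{\rev}\boxtimes\cD$ with $\cZ(\cD)$ by sending
$X\boxtimes Y$ to $X\ot Y$, with the half-braiding
$\sigma_N=(c_{N,X}^{-1}\ot\id)(\id\ot c_{Y,N})$. We take
$\tau=t\boxtimes t$. Then $B\boxtimes B$ is a commutative symmetric
Frobenius algebra in $\cZ(\cD)$, with product
$(m\ot m)(\id\ot c\ot\id)$. Since $B$ is commutative, $m:B\ot B\to B$ is a
central algebra morphism. So $(B|B\boxtimes B,m)$ is an open-closed algebra
over $\cD$.

\begin{prop}\label{fold}
Give $B\boxtimes B$ the form $\zeta^{-1}\eps\boxtimes\eps$. Then
$(B|B\boxtimes B,m)$ satisfies the Cardy condition if and only if
$O_X=\zeta G_X$ for all projective $X$.
\end{prop}
\begin{proof}
Naturality of the braiding gives
\[
(\kappa\ot\kappa)(\id\ot c\ot\id)=
\kappa(\id\ot\kappa\ot\id)(\id\ot\id\ot c^{-1}).
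\]
With (\ref{frob}) and $mc^{-1}=m$, this shows that $m^\dagger=\zeta\Delta$.
It suffices to test (\ref{cardy2}) on $W=P\boxtimes Q$ with $P$ and $Q$
projective, because every projective object is a summand of such a $W$. The
dual bases for $W$ are products of dual bases for $P$ and for $Q$. Summing
over those for $Q$ turns (\ref{cardy2}) into
\begin{equation}\label{f1}
\pi(f)=\zeta\sum_\alpha m(a_\alpha\ot h_\alpha),\qquad
h_\alpha=\tr_l^P\big((b_\alpha\ot\id)\Delta f\big),
\end{equation}
where $a_\alpha:P\to B$ and $b_\alpha:B\to P$ are dual bases.

Put $X=P^*$. Both sides of (\ref{f1}) are natural in $Q$. Every
$f:P\ot Q\to B$ factors through $\ev'_P\ot\id_B$ by a morphism
$Q\to X\ot B$, and $X\ot B$ is projective. We may therefore assume that
$Q=X\ot B$ and $f=\ev'_P\ot\id_B$.

For the left side we use the identities
\[
(\id\ot m)(c_{B,B}\ot\id)(\id\ot\gamma)=\Delta,
\]
\[
(\id_B\ot\ev'_P)(c_{B,P}^{-1}\ot\id_X)=(\ev'_P\ot\id_B)(\id_P\ot c_{B,X}).
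\]
The first follows from $m=mc$ and (\ref{frob}), and the second from
naturality. They give $\pi(f)=(\ev'_P\ot\id)(\id_P\ot F)$ with
\[
F=(\id_X\ot m)(c_{B,X}c_{X,B}\ot\id)(\id_X\ot\Delta).
\]

For the right side, define $a_\alpha^\vee:B\to X$ and $b_\alpha^\vee:X\to B$
by
\[
\ev'_P(\id\ot a_\alpha^\vee)=\kappa(a_\alpha\ot\id),\qquad
\kappa(b_\alpha^\vee\ot\id)=\ev_P(\id\ot b_\alpha).
\]
Symmetry of $B$ gives $a_\alpha^\vee b_\beta^\vee=(b_\beta a_\alpha)^*$. By
(\ref{tdual}), these are dual bases for $X$. By (\ref{frob}) we have
$h_\alpha=m(b_\alpha^\vee\ot\id)$, and the sum in (\ref{f1}) equals
$(\ev'_P\ot\id)(\id_P\ot F')$ with
\[
F'=\sum_\alpha(a_\alpha^\vee\ot\id)\,\Delta\,m(b_\alpha^\vee\ot\id).
\]

So (\ref{f1}) says that $F=\zeta F'$. Both $F$ and $F'$ are endomorphisms of
the right $B$-module $X\ot B$. As $B$ is Frobenius, they are determined by
their composites with $\id_X\ot\eps$. These composites are $O_X$ and $G_X$.
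\end{proof}

\begin{thm}\label{lagr}
If $B$ is simple, then $B$ is modular invariant if and only if it is
Lagrangian.
\end{thm}
\begin{proof}
$B$ is a simple object of $\cD_B$. Hence $B\boxtimes B$ is a simple object
of $\cD_B\boxtimes\cD_B$, which is the category of $B\boxtimes B$-modules.
So $B\boxtimes B$ is a simple algebra, and $\hat m:B\boxtimes B\to Z(B)$ is
a monomorphism. By Theorem \ref{known}(3), $\FPdim Z(B)=\FPdim(\cD)$.
Therefore $\hat m$ is an isomorphism if and only if $B$ is Lagrangian.

If $B$ is modular invariant, then $\hat m$ is an isomorphism by
Proposition \ref{fold} and Theorem \ref{unique}. Conversely, suppose that
$\hat m$ is an isomorphism. Theorem \ref{exist} provides a Frobenius form on
$B\boxtimes B$ that satisfies the Cardy condition. It is a nonzero multiple
of $\eps\boxtimes\eps$, because $\Hom(B\boxtimes B,\one)$ is
one-dimensional. Proposition \ref{fold} now applies.
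\end{proof}

\section{Classification and constructions}

Section 5.1 proves parts 1--3 of Theorem \ref{main} and draws two
consequences. Section 5.2 gives a theory with no special boundary algebra,
and proves part 4.

\subsection{Cardy algebras}

\begin{defn}
A \emph{Cardy algebra} over $\cC$ is an open-closed algebra $(A|B,\iota)$
that satisfies the Cardy condition and has $B$ modular invariant in $\cZ$.
\end{defn}

\begin{thm}\label{class}
Every faithful open-closed algebra satisfying the Cardy condition is a Cardy
algebra. The assignment $(A|B,\iota)\mapsto A$ is an equivalence from the
groupoid of faithful Cardy algebras to the groupoid of exact symmetric
Frobenius algebras in $\cC$. The Cardy algebras with $B$ a product of simple
algebras are the $(A|Z(A)\times K)$, with $A$ exact and $K$ a product of
Lagrangian symmetric Frobenius algebras on which $\iota$ vanishes.
\end{thm}
\begin{proof}
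Let $A=\prod_iA_i$ be exact and symmetric Frobenius, with $A_i$ simple. Each
$Z(A_i)$ is Lagrangian by Theorem \ref{known}(3), and symmetric Frobenius by
Theorem \ref{exist}. By Theorem \ref{lagr} it is modular invariant. Hence so
is $Z(A)$.

If a triple is faithful, or if $B$ is a product of simple algebras, then
$\ker\hat\iota$ is a direct factor of $B$. So Theorem \ref{unique} applies.
An isomorphism of Frobenius algebras $A\to A'$ induces a unique compatible
isomorphism of full centres, and this preserves the forms of
Theorem \ref{exist}. The description of $K$ is Theorem \ref{lagr}.
\end{proof}

Together with Theorems \ref{exist} and \ref{unique}, this proves parts 1 and
2 of Theorem \ref{main}. Theorem \ref{lagr} and the next result give part 3.

\begin{thm}\label{branes}
The assignment $\cC_A\mapsto Z(A)$ is a bijection between indecomposable
exact $\cC$-module categories admitting a pivotal structure, up to
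equivalence, and simple modular invariant commutative symmetric Frobenius
algebras in $\cZ$, up to algebra isomorphism.

Let $B$ correspond to $\cM$. The nonzero algebras that occur as open sectors
of Cardy algebras with closed sector $B$ are the $\underline{\End}(M)$ with
$0\neq M\in\cM$. Given $\eps_B$ and $\iota$, the form $\eps_A$ is determined
up to sign.
\end{thm}
\begin{proof}
Let $\cM$ be pivotal and let $M\neq0$. Then $A=\underline{\End}(M)$ is
simple, $\cC_A\simeq\cM$, and $A$ is symmetric Frobenius by
Theorem \ref{known}(4). By Theorem \ref{class}, $Z(A)$ is modular invariant.
Conversely, a simple modular invariant $B$ is Lagrangian by
Theorem \ref{lagr}. By Theorem \ref{known}(3) it comes from a unique module
category, and that category is pivotal.

If $(A|B,\iota)$ is a Cardy algebra with $A\neq0$, it is faithful. So $A$ is
exact and $Z(A)\cong B$. It follows that $A$ is simple and
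$\cC_A\simeq\cM$, whence $A\cong\underline{\End}(M)$ for some $M\neq0$.

Finally, symmetric Frobenius forms on a simple $A$ correspond to bimodule
isomorphisms $A\to A^*$, so they are unique up to a scalar. The same holds
for $B$. By the last assertion of Theorem \ref{exist}, each $\eps_B$ arises
from exactly two forms $\pm\eps_A$.
\end{proof}

The main theorem of \cite{FS1} identifies consistent systems of bulk
correlators on surfaces of all genera, for a modular category, with
commutative symmetric Frobenius algebras whose one-point function on the
torus is $S$-invariant. With Proposition \ref{Sprop} we obtain the
following.

\begin{cor}
Let $\cC$ be modular. Every indecomposable pivotal exact $\cC$-module
category gives a consistent system of bulk correlators in all genera for
$\cC^{\rev}\boxtimes\cC$, with anomaly-free normalization. Every such system
with simple bulk algebra comes from a unique module category and a choice of
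Frobenius form. \qed
\end{cor}

In \cite{Ko} the Cardy condition and the modular invariance condition are
translated into $\cC_V$ separately. So Remark \ref{sscompare} and
Theorem \ref{class} also give the following.

\begin{cor}
Let $V$ be as in Theorem \ref{kong}. A faithful open-closed field algebra
over $V$ with nondegenerate invariant bilinear forms that satisfies the
Cardy condition is modular invariant. Such field algebras are classified by
the symmetric Frobenius algebras in $\cC_V$ with semisimple module category,
including those of dimension zero. \qed
\end{cor}

\subsection{Constructions}

Let $q$ be a primitive $n$-th root of unity, with $n\geq3$ odd. Let $H$ be
the Hopf algebra with generators $E,F,g$ and
\begin{gather*}
g^n=1,\quad E^n=F^n=0,\quad gE=q^2Eg,\quad gF=q^{-2}Fg,\quad EF=FE,\\
\Delta_Hg=g\ot g,\quad \Delta_HE=E\ot g+1\ot E,\quad
\Delta_HF=F\ot1+g^{-1}\ot F .
\end{gather*}
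It is the associated graded algebra of $u_q(\mathfrak{sl}_2)$, and it is not
semisimple. The element $(\sum_jg^j)E^{n-1}F^{n-1}$ is a two-sided integral,
and the square of the antipode is conjugation by $g$. In the basis
$E^aF^bg^j$, the left and right integrals of $H^*$ are the coordinate
functions of $E^{n-1}F^{n-1}g^{-1}$ and $E^{n-1}F^{n-1}g$. So $H$ is
unimodular and unibalanced with pivot $g$, and its module category is
spherical \cite{BBG}.

Let $\cD$ be the centre of this category. It is the modular category of
Yetter--Drinfeld modules over $H$. The full centre $L=R(\one)$ of the unit
object is the algebra $H$, with the adjoint action and the left regular
coaction. By Theorem \ref{class}, $L$ is a simple modular invariant
commutative symmetric Frobenius algebra in $\cD$. By the proof of
Theorem \ref{lagr}, $Z(L)=L\boxtimes L$. It is therefore the closed sector
of a faithful Cardy algebra over $\cD$.

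\begin{prop}\label{notspecial}
$L\boxtimes L$ is not the full centre of any symmetric Frobenius algebra $A$
in $\cD$ with $m\Delta\in\C^\times\id$. In particular, it has no special
open sector.
\end{prop}
\begin{proof}
Suppose that it is, and normalize so that $m\Delta=\id$. Then
$\pi(\eta)=m\gamma=\eta$. By Lemma \ref{piprop}(2), $\pi$ is the identity on
$Z(A)$. So $L\boxtimes L$ is a direct summand of $R(A)$.

Choose a projective $Q\in\cD$ with $\Hom(Q,L)\neq0$. The functor
\[
X\mapsto\Hom(X\boxtimes Q,R(A))=\Hom(X\ot Q,A)
\]
is exact, since tensoring with $Q$ splits exact sequences. It has
$X\mapsto\Hom(X,L)\ot\Hom(Q,L)$ as a summand. So $L$ is injective, hence
projective, in $\cD$. The adjoint $H$-module is then projective. But the
unit and counit of $H$ exhibit the trivial module as a summand of it. This
would make $H$ semisimple.
\end{proof}

We now degenerate $L$ by passing to an associated graded algebra; for
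filtered Frobenius algebras in general see \cite{WY}. Let $\chi$ be the
character of $H$ with $\chi(g)=q$ and $\chi(E)=\chi(F)=0$. Then
$(\id\ot\chi)\Delta_H$ is an automorphism of the algebra $L$ in $\cD$. Its
eigenspaces give a grading $L=\bigoplus_{j\in\mathbb{Z}/n}L_j$, in which $E$
and $g$ have degree $1$ and $F$ has degree $0$. The form $\eps_L$ is a
comodule morphism, hence a left integral of $H^*$. It is therefore supported
in the degree $d=-2$, which is nonzero in $\mathbb{Z}/n$.

Let $L'$ be the associated graded algebra of the multiplicative filtration
\[
L_0\ \subset\ \bigoplus_{j\neq d}L_j\ \subset\ L ,
\]
whose terms have degrees $0$, $1$, $2$. As an object, $L'=L$. Its product
$m'$ agrees with $m$ on $L_i\ot L_j$ if $i=0$, $j=0$ or $i+j=d$, and it is
zero otherwise. Thus $L'$ is commutative, has trivial twist, and satisfies
$\eps_Lm'=\eps_Lm$. So $L'$ is a commutative symmetric Frobenius algebra.

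\begin{thm}\label{counter}
The algebra $L'$ is modular invariant and $\dim\Hom(\one,L')=1$, but $L'$ is
not simple. With a suitable multiple of the product form,
$(L'|L'\boxtimes L',m')$ is a Cardy algebra over $\cD$ whose closed sector
has a unique vacuum. It is not faithful, and neither sector is a product of
simple algebras.
\end{thm}
\begin{proof}
For a graded algebra, the trace $O_X$ in (\ref{OG}) involves only the
components $L_0\ot L_j\to L_j$ of the product. Choosing homogeneous dual
bases, we see that $G_X$ involves only the components $L_j\ot L_0\to L_j$.
These components are the same for $L$ and $L'$, so $L'$ is modular
invariant. The same argument, with the grading by $(\mathbb{Z}/n)^2$,
compares $L'\boxtimes L'$ with the modular invariant algebra $L\boxtimes L$.
So $L'\boxtimes L'$ is modular invariant too. The Cardy condition holds by
Proposition \ref{fold}.

The underlying objects have not changed, so $\Hom(\one,L')$ and
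$\Hom(\one,L'\boxtimes L')$ are one-dimensional. The subobjects $L_d$ and
$L_d\boxtimes L_d$ are nonzero ideals of square zero. Hence neither sector
is a product of simple algebras. By Theorem \ref{unique} the triple is not
faithful.
\end{proof}

This proves part 4 of Theorem \ref{main}.

\begin{rema}
In a semisimple category a commutative Frobenius algebra with a unique
vacuum is simple. Indeed, a proper ideal contains no copy of $\one$, so it
lies in $\ker\eps$ and must vanish. Theorem \ref{counter} shows that in the
logarithmic case the constraints from the torus and the annulus do not
restore this implication.
\end{rema}

\appendix

\section{The proof of Proposition \ref{Sprop}}

We recall the structure of the coend from \cite{Ly}\cite{KL}. It is a Hopf
algebra in $\cD$, and it coacts on each object by
$\partial_X=(\id\ot i_X)(\coev_X\ot\id)$. Its product $\mu$ and its pairing
$\omega$ are given by
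\begin{align*}
\mu(i_X\ot i_Y)&=i_{Y\ot X}(\id_{X^*}\ot c_{X,Y^*\ot Y}),\\
\omega(i_X\ot i_Y)&=(\ev_X\ot\ev_Y)(\id\ot c_{Y^*,X}c_{X,Y^*}\ot\id).
\end{align*}
The pairing is nondegenerate and satisfies
\begin{equation}\label{hopf}
\omega(\mu\ot\id)=\omega(\id\ot\omega\ot\id)(\id\ot\id\ot\Delta_\LL).
\end{equation}
There is a nonzero integral $\Lambda:\one\to\LL$, and
$\lambda_\LL=\omega(\id\ot\Lambda)$ spans the space of cointegrals. The
automorphisms
\[
S=(\omega\ot\id)(\id\ot\Delta_\LL\Lambda),\qquad
T\,i_Y=i_Y(\id\ot\theta_Y)
\]
satisfy $(ST)^3=\xi S^2$ for some $\xi\in\C^\times$. Thus $S_0=\xi^{-1}S$.

For projective $P$, let $z_P=\sum b_\alpha a_\alpha$, where
$a_\alpha:P\to\one$ and $b_\alpha:\one\to P$ are dual bases. This is nonzero
for the projective cover of $\one$, and it is natural in $P$. Hence
$z_P=(\id\ot\lambda')\partial_P$ for a unique nonzero $\lambda':\LL\to\one$.
The image of $z_P$ is a trivial comodule, so $\lambda'$ is a cointegral
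(compare \cite{GR}). We scale $\Lambda$ so that $\lambda_\LL=\lambda'$. Then
$\xi$ depends only on $\cD$ and $t$.

\begin{proof}[Proof of Proposition \ref{Sprop}]
For $v:B\to\LL$ and projective $X$, define morphisms $X\ot B\to X$ by
\[
\Omega(v)_X=(\id\ot\omega)(\partial_X\ot v),\qquad
\Gamma(v)_X=(\id\ot\lambda_\LL\mu)(\partial_X\ot v).
\]
The map $\Omega$ is injective because $\omega$ is nondegenerate. By
(\ref{hopf}) we have $\omega(\id\ot S)=\lambda_\LL\mu$, so
$\Omega(Sv)=\Gamma(v)$.

The formula for $\omega$ gives $\Omega(v_B)_X=O_X$ directly. The formula for
$\mu$ gives
\[
\Gamma(v_B)_X=(\ev'_B\ot\id_X)(\id_B\ot z_{B^*\ot X})
\big((m\ot\id)(\id\ot\coev_B)\ot\id_X\big)\,c_{X,B}.
\]
Let $a_\alpha:X\to B$ and $b_\alpha:B\to X$ be dual bases. By the partial
trace property, $\ev_B(\id\ot a_\alpha)$ and $(\id\ot b_\alpha)\coev'_B$ are
dual bases for the pair $B^*\ot X$, $\one$. Substituting them and using the
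commutativity of $B$, we get
\[
\Gamma(v_B)_X=\sum_\alpha b_\alpha\,m(\id\ot a_\alpha)\,c_{X,B}=G_X .
\]
Consequently, $O=\zeta G$ if and only if $Sv_B=\zeta^{-1}v_B$.

Let $B\neq0$. Then $t_X(G_X(\id\ot\eta))=\dim\Hom(X,B)$ is nonzero for
suitable $X$, so $v_B\neq0$. Also $Tv_B=v_B$, since $\theta_B=\id$. If
$Sv_B=\zeta^{-1}v_B$, the relation $(ST)^3=\xi S^2$ therefore forces
$\zeta^{-1}=\xi$. So $B$ is modular invariant if and only if $S_0v_B=v_B$,
and then $\zeta=\xi^{-1}$.
\end{proof}

\end{document}
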